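\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\m{\mathbb}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\em #2}\par\nopagebreak\noindent}

\begin{document}
\title{Canonical maps of degree 36 and 27 by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rito proved, through heavy computer calculations, that a fake projective plane has an \'etale covering with canonical map of degree 36, and that the Cartwright-Steger surface has one with canonical map of degree 27. Starting from the published descriptions of the two surfaces, we give a proof that can be checked by hand. The first case is reduced to the separability of a trinomial modulo 3, and the second to a property of the vertices of the octahedron.

\noindent 2020 MSC: 14J29, 14H45.
\end{abstract}

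{\bf Keywords:} Canonical map, Fake projective plane, Cartwright-Steger surface.

\section{Introduction}

Let $X$ be a smooth minimal complex surface of general type whose canonical map $\phi_X$ is generically finite. By a theorem of Beauville \cite{Be}, its degree is at most $36$, and at most $27$ if $X$ is irregular. These values are reached if $|K_X|$ has no base points and, respectively,
\begin{equation}\label{inv}
(p_g,q,K^2)=(3,0,36)\qquad\text{or}\qquad (p_g,q,K^2)=(3,1,27),
\end{equation}
because $\phi_X$ is then a morphism onto $\m P^2$ of degree $K^2$. \'Etale coverings of the ball quotients with $K^2=9$ provide surfaces with these invariants. The difficulty is to exclude base points.

Yeung \cite{Ye} proposed such a covering of a fake projective plane $Z$. His original argument was incorrect, and was repaired in a corrigendum after Borisov and Keum \cite{BK} had found equations for $Z$. With these equations, and those of Borisov and Yeung \cite{BY} for the Cartwright-Steger surface \cite{CS}, Rito \cite{Ri} obtained the following result.

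\begin{theorem}\label{main}
Let $Z$ be the fake projective plane of \cite{BK} and let $S$ be the Cartwright-Steger surface. Then:
\newline
$Z$ has an \'etale $(\m Z/2)^2$-covering $\tilde Z$ with $\deg(\phi_{\tilde Z})=36$;
\newline
$S$ has an \'etale $\m Z/3$-covering $\tilde S$ with $q(\tilde S)=1$ and $\deg(\phi_{\tilde S})=27$.
\end{theorem}

Rito uses Magma to find, over finite fields, the curves whose pullbacks generate the canonical system. He then lifts them to characteristic zero and intersects them. Lai and Yeung \cite{LY} extended the first statement to all 35 \'etale $(\m Z/2)^2$-coverings of $Z$, again with Magma; see also \cite{BJLM}.

Here we prove Theorem \ref{main} without finding these curves. In each case one of the three curves is known in advance, and we work on it alone. On $Z$ it turns out to be a smooth plane sextic with a quotient of genus 4, and a base point would force a certain $4\times4$ determinant to have a double root. On $S$ it is a totally geodesic curve whose normalization is a triple covering of $\m P^1$ branched at the vertices of an octahedron, and a base point would have to satisfy two incompatible quartic equations.

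The facts we quote are listed at the beginning of Sections \ref{s36} and \ref{s27}. They describe $Z$, $S$ and some known curves on them, and their authors did use computers to establish them. No further machine calculation is needed. In particular we use neither the equations of $S$ nor any enumeration of subgroups. The equality $q(\tilde S)=1$, which also follows from work of Stover \cite{St}, is proved along the way.

Linear equivalence is denoted by $\equiv$. We use the holomorphic Lefschetz formula for the canonical bundle: an isolated fixed point, with action $A$ on its cotangent space, contributes $\det A/\det(1-A)$ to the alternating sum of the traces on the spaces $H^i(K)$.

\section{Curves of genus 4}

The following criterion is suggested by the classical relation between \'etale double coverings of curves of genus 4 and cubic symmetroids (see Catanese \cite{Ca}). Its proof needs only Riemann-Roch.

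\begin{lemma}\label{crit}
Let $B$ be a non-hyperelliptic curve of genus $4$ and let $t\in{\rm Pic}(B)$ have order $2$. Let $\Phi,\Psi$ be linear forms on $H^0(2K_B)$ that vanish on every product of two sections of $K_B+t$, and view them as symmetric bilinear forms on $H^0(K_B)$. If $\det(\lambda\Phi-\Psi)$ is a quartic with distinct roots, then any two effective divisors $D,D'$ with $D+D'\equiv K_B$ and $D-D'\equiv t$ are disjoint.
\end{lemma}

\begin{proof}
Suppose that $D=P+R$ and $D'=P+R'$, with $R,R'$ effective of degree 2. Then $R$ and $R'$ are disjoint, since otherwise $t$ would be a difference of two points and $B$ would be hyperelliptic. Let $G\in H^0(K_B)$ have divisor $D+D'$. The spaces $H^0(K_B-R)$ and $H^0(K_B-R')$ have dimension 2. Their intersection has dimension $h^0(2P)=1$, so it is spanned by $G$, and their sum $\Lambda$ has dimension 3.

If $H\in H^0(K_B)$ has divisor $R+R''$ with $R''\geq0$, then $GH$ has divisor $2D+(R'+R'')$, which is a sum of two members of $|K_B+t|$. Thus $\Phi(GH)=\Psi(GH)=0$, and by symmetry this holds for all $H\in\Lambda$. Take a basis of $\Lambda$ starting with $G$, and complete it to a basis of $H^0(K_B)$. The first row of the symmetric matrix $\lambda\Phi-\Psi$ is then $(0,0,0,l)$, with $l$ of degree at most 1 in $\lambda$. So the determinant is $l^2$ times a polynomial of degree at most 2, a contradiction.
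\end{proof}

\section{The case of degree 36}\label{s36}

The surface $Z$ has $p_g=q=0$, $K_Z^2=9$ and $b_2=1$. We take the following from \cite[Section 2, in particular Remark 2.2]{BK}. The torsion subgroup of ${\rm Pic}(Z)$ is $(\m Z/2)^4$. The surface is bicanonically embedded in $\m P^9(U_0,\ldots,U_9)$, and it has an automorphism $g$ that fixes $U_0$ and cyclically permutes each of the triples $(U_1,U_2,U_3)$, $(U_4,U_5,U_6)$, $(U_7,U_8,U_9)$. The quadrics
\begin{equation}\label{quad}
\begin{array}{lll}
U_1U_2+U_5U_8, &\quad& U_1^2-U_6U_7-\varepsilon U_7U_9,\\
U_4U_6-\delta U_3U_8, && U_1U_4+U_3U_6+\varepsilon U_3U_9,\\
U_2U_4+\delta U_8U_9, && U_4^2+\delta U_2U_9+\varepsilon U_4U_7,
\end{array}
\end{equation}
where $\delta=(1+\sqrt{-7})/8$ and $\varepsilon=(5+\sqrt{-7})/8$, and their images under $g$ and $g^2$, vanish on the support $C$ of the hyperplane section $U_0=0$. We also use that the fixed points of $g$ are isolated \cite{Ke1}.

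\step{1}{The curve $C$ is a smooth plane sextic.}
Choose $k$ with $k^3=\delta$ and put
$$\mu:=-\varepsilon/k^2,\qquad m:=\mu^3=(-13+7\sqrt{-7})/8.$$
The nine binomials coming from the left column of (\ref{quad}) are the $2\times2$ minors that define the Segre variety $\m P^2(x,y,z)\times\m P^2(a,b,c)$, embedded by
$$(U_1,\ldots,U_9)=(kxc,\ kya,\ kzb,\ -k^2xb,\ -k^2yc,\ -k^2za,\ zc,\ xa,\ yb).$$
On it, the right column becomes $k^2c\,r_2,\ -k^3b\,r_2,\ k^4b\,r_3$, where
$$\begin{pmatrix}r_1\\ r_2\\ r_3\end{pmatrix}=M\begin{pmatrix}a\\ b\\ c\end{pmatrix},\qquad
M:=\begin{pmatrix}\mu xy&z^2&y^2\\ z^2&\mu yz&x^2\\ y^2&x^2&\mu zx\end{pmatrix}.$$
As $g$ cyclically permutes $x,y,z$ and $a,b,c$, the zero set of the 18 quadrics is given by $r_1=r_2=r_3=0$. It projects onto the sextic
$$\det M=(m+2)x^2y^2z^2-\mu(x^5y+y^5z+z^5x)=0.$$
This sextic meets $xyz=0$ only at the coordinate points, where it is smooth. At any other singular point we would have $x^5y=y^5z=z^5x$, and the same holds at a fixed point of $g$. On the sextic these equalities force $(m+2)^3=27m$, that is $m\in\{1,-8\}$. So the sextic is smooth and $g$ acts freely on it.

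By smoothness $M$ has rank 2 along the sextic, so the projection is an isomorphism. In particular the zero set is an irreducible curve, which must be $C$. We normalize the kernel vector by $(a,b,c)^T(a,b,c)=-{\rm adj}\,M$, that is
\begin{equation}\label{adj}
a^2=x^4-\mu^2xyz^2,\qquad ab=\mu xz^3-x^2y^2,\qquad\text{and cyclically.}
\end{equation}
Thus $a,b,c$ are sections of $2L+t_0$, where $L$ is the class of a line and $2t_0\equiv0$, and $2K_Z|_C\equiv 3L+t_0$. So $C$ has degree 18 in $\m P^9$, and $2C\equiv2K_Z$.

\step{2}{The covering.}
The class $t_1:=C-K_Z$ is $g$-invariant, and it has order 2 because $p_g=0$. The fixed subspace of $g$ in $(\m Z/2)^4$ has even codimension, so it contains a subgroup $\{0,t_1,t_2,t_3\}$ of order 4. Let $\tilde Z\to Z$ be the associated \'etale covering. It has $\chi=4$ and $K^2=36$.

A well-known argument gives $q(\tilde Z)=0$. Indeed, if $\xi\neq0$ were a holomorphic 1-form that is an eigenvector for the Galois group, then $i\xi\wedge\bar\xi$ would descend to a nonzero class of square zero in $H^2(Z,\m R)=\m RK_Z$. Hence $p_g(\tilde Z)=3$, and each $H^0(K_Z+t_i)$ is spanned by one section $s_i$. Let $C_i$ be its divisor, so that $C_1=C$. We have to show that $C_1\cap C_2\cap C_3=\emptyset$.

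\step{3}{Descent to a curve of genus $4$.}
Give each $t_i$ the unique $\langle g\rangle$-linearization whose square is trivial. Then $t_2+t_3=t_1$ as linearized bundles, and $g$ acts trivially on the fibres of $t_i$ at the fixed points. So the Lefschetz number of $g$ on $K_Z+t_i$ equals the one on $K_Z$, which is 1. This means that $s_i$ is invariant.

The curve $B:=C/\langle g\rangle$ has genus 4, and $C_2|_C$, $C_3|_C$ are pullbacks of divisors $D,D'$ on $B$. The residue along $C$ of the 2-form $s_2s_3/s_1$ is invariant, and so is the function $s_2^2/s_3^2$. Therefore
$$D+D'\equiv K_B\qquad\text{and}\qquad 2t\equiv0,\quad\text{where } t:=D-D'.$$
The pullback of $t$ is $t_1|_C$, which is $t_0$ by adjunction. It is nontrivial, because the ample curve $C$ has connected preimage in the double covering given by $t_1$.

Write $[ijk]$ for the cyclic sum $x^iy^jz^k+y^iz^jx^k+z^ix^jy^k$. The invariant cubics
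$$w=[300],\qquad v=[120],\qquad u=[210],\qquad p=xyz$$
form a basis of $H^0(K_B)$. Their products are $p^2$ and
$$\begin{array}{lll}
w^2=[600]+2[330],& uv=[330]+[411]+3p^2,& pw=[411],\\
v^2=[402]+2[321],& wu=[510]+[402]+[321],& pv=[312],\\
u^2=[420]+2[312],& wv=[501]+[420]+[312],& pu=[321].
\end{array}$$
They span the 10-dimensional space of invariant sextics, whose quotient by $\det M$ is $H^0(2K_B)$. So the canonical image of $B$ lies on only one quadric, and $B$ is not hyperelliptic.

The identities (\ref{adj}) are $g$-equivariant. Hence $t_0$, linearized by permuting $a,b,c$, descends to a 2-torsion class on $B$. This class is $t$, since pullback by a map of degree 3 is injective on 2-torsion. Thus
$$\ell_1=xa+yb+zc,\qquad \ell_2=ya+zb+xc,\qquad \ell_3=za+xb+yc$$
are sections of $K_B+t$. From (\ref{adj}) we get
\begin{align*}
\ell_1^2&=[600]-\mu^2[312]+2\mu[321]-2[330],\\
\ell_2^2&=[420]-\mu^2[321]+2\mu[411]-2[312],\\
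\ell_3^2&=[402]-\mu^2[411]+2\mu[420]-2[321],\\
\ell_1\ell_2&=[510]-3\mu^2p^2+\mu[420]-[321]+\mu[312]-[402],\\
\ell_1\ell_3&=[501]-\mu^2[321]+\mu[330]-[420]+\mu[411]-[312],\\
\ell_2\ell_3&=[411]-\mu^2[312]+\mu[321]-[330]+\mu[510]-3p^2.
\end{align*}
The products $\ell_1^2,\ell_1\ell_2,\ell_1\ell_3$ are independent modulo $\det M$, so the $\ell_i$ are a basis of the 3-dimensional space $H^0(K_B+t)$.

\step{4}{The divisors $D$ and $D'$ are disjoint.}
The two linear forms on invariant sextics given by
$$\begin{array}{c|ccccc}
&[600]&[510]&[501]&[420]&[402]\\ \hline
\Phi&2-m&0&\mu(m-1)&0&\mu^2\\
\Psi&6\mu(m-1)&3(m+2)&\mu^2(5-3m)&2\mu^2&4(1-m)\\[1.5ex]
&[330]&[411]&[321]&[312]&p^2\\ \hline
\Phi&1-m&1&0&\mu&0\\
\Psi&\mu(3m-1)&0&2&0&3\mu
\end{array}$$
vanish on $\det M$ and on the six products $\ell_i\ell_j$.

We now reduce modulo a prime of $\m Q(\mu)$ above 3. There $\mu$ is integral and $m$ becomes $1-\sqrt{-7}\notin\m F_3$, so $\mu$ and $m\pm1$ remain nonzero. In the basis $w,v,u,p$, the form $\lambda\Phi-\Psi$ reduces to
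$$\begin{pmatrix}
\lambda-\mu&\mu m\lambda-\mu^2&\mu^2\lambda+m&\lambda\\
\mu m\lambda-\mu^2&\mu^2\lambda+m+1&\mu-(m+1)\lambda&\mu\lambda\\
\mu^2\lambda+m&\mu-(m+1)\lambda&\mu^2-\mu\lambda&1\\
\lambda&\mu\lambda&1&0
\end{pmatrix}.$$
Replacing $w,v$ by $w-\lambda u,\ v-\mu w$ turns the last row into $(0,0,1,0)$. So the determinant is
$$-\begin{vmatrix}
-\mu\lambda^3-\mu^2\lambda^2+(m+1)\lambda-\mu&(1-m)\lambda(\lambda+\mu)\\
(1-m)\lambda(\lambda+\mu)&(m-1)(\mu^2\lambda-1)
\end{vmatrix}=(1-m)\,Q(\lambda),$$
where
$$Q(\lambda)=(m+1)\lambda^4+(m-1)\lambda+\mu.$$
In characteristic 3 we have $Q-\lambda Q'=\mu\neq0$, so $Q$ has four distinct roots. The same is then true of $\det(\lambda\Phi-\Psi)$ over $\m C$, and Lemma \ref{crit} shows that $D$ and $D'$ are disjoint. Hence $C_1\cap C_2\cap C_3=\emptyset$, and $\deg(\phi_{\tilde Z})=36$ by (\ref{inv}).

\section{The case of degree 27}\label{s27}

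We use the following facts from Cartwright, Koziarz and Yeung \cite{CKY}; see also the summary in \cite[Section 1]{Ke2}.

\begin{itemize}
\item[(a)] The ball quotient $S$ has $K_S^2=9$, $p_g=q=1$ and $H_1(S,\m Z)=\m Z^2$. The fibres $F$ of its Albanese map $\alpha:S\to T$ have genus 19, so $K_SF=36$.
\item[(b)] There is an automorphism $\sigma$ of order 3, with three fixed points on $T$ and nine on $S$. The fixed points in one of the invariant fibres are three points $O_1,O_2,O_3$ of type $\frac13(1,1)$. The other six are of type $\frac13(1,2)$.
\item[(c)] An inclusion of lattices gives a $\sigma$-invariant map $\varpi:S\to\m P^2/\mathfrak S_3=\m P(1,2,3)$. Take the elementary symmetric functions $e_1,e_2,e_3$ as coordinates. The branch curves are the discriminant, with index 3, and $\{e_3=0\}$, with index 4. The latter is the quotient of a totally geodesic disc by its stabilizer, which acts as the triangle group $(2,3,12)$. The point of order 2 is $\{e_1=e_3=0\}$, and the point of order 12 has preimage $\{O_1,O_2,O_3\}$.
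\item[(d)] The preimage of $\{e_3=0\}$ consists of three $\sigma$-invariant irreducible curves $E_1,E_2,E_3$ of geometric genus 4, with $K_SE_j=9$. They are smooth away from $O_1,O_2,O_3$, where they have smooth transversal branches and multiplicities
$$E_1:(3,1,2),\qquad E_2:(2,1,3),\qquad E_3:(1,4,1).$$
Moreover $E_1^2=E_2^2=5$, $E_1E_2=13$, and $E_3$ is numerically equivalent to $K_S$.
\end{itemize}

Take $\alpha(O_i)$ as the origin of $T$. By (a) and (b), the numerically trivial $\sigma$-invariant classes on $S$ form a group $\{0,\pm\tau\}$ of order 3. The associated \'etale covering is
$$\tilde S:=\{(P,y)\in S\times T:\ \alpha(P)=y-\sigma y\},$$
whose Galois group is the group $T^\sigma$ of fixed points, acting by translation. It has $K^2=27$. The diagonal action of $\sigma$ on $\tilde S$ commutes with the Galois group, and fixes exactly the nine points over the $O_i$.

Let $\omega_i$ be the scalar by which $\sigma$ acts on the cotangent space at $O_i$. The Lefschetz number of $\sigma$ on $K_S$ is $2-(\omega_1+\omega_2+\omega_3)/3$. This is an algebraic integer, so the $\omega_i$ are all equal to the same primitive cube root of unity $\omega$.

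\subsection{The curve $E_3$ and its lifting}

\step{1}{The octahedron.}
Let $E$ be the normalization of $E_3$. Its six points over the $O_i$ are fixed by $\sigma$. By the Hurwitz formula there are no other fixed points, and $E/\langle\sigma\rangle=\m P^1$. By (c), the map $E\to\{e_3=0\}$ is branched at three points, and all ramification indices over them are $2$, $3$ and $12$, respectively. For the induced map $\m P^1\to\{e_3=0\}$ they are $2$, $3$ and $4$. So this map is the universal covering of the orbifold $(2,3,4)$, that is, the quotient by the rotation group of the octahedron.

In a suitable coordinate $x$, the six fixed points are therefore the {\em vertices} $0,\infty,\pm1,\pm i$. The points over $\{e_1=e_3=0\}$ are the midpoints of the edges, which are the roots of
$$h(x):=x^{12}-33x^8-33x^4+1.$$

\step{2}{There is an equivariant lifting $\nu:E\to\tilde S$, and it sends the four vertices over $O_2$ onto exactly two points $A,A'$.}
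Pull the covering $\tilde S\to S$ back to $E$. Since $\sigma$ acts trivially on its fibres over the fixed points, it descends to an \'etale covering of $\m P^1$, which is trivial. This gives $\nu$. The preimage $\tilde E_3$ of $E_3$ is the union of the three translates of $\nu(E)$. If the four vertices had a single image, these translates would be disjoint, whereas $\tilde E_3$ is ample and thus connected.

Let $\beta:E\to T$ be the second coordinate of $\nu$. It is equivariant and has degree $E_3F/3=12$. If $\sigma$ acts on the 1-form of $T$ by $\omega^n$, with $n\in\{1,2\}$, then the local degree of $\beta$ at each vertex is congruent to $n$ modulo 3. The other points in a fibre over $T^\sigma$ come in orbits of length 3. Hence the number of vertices in each such fibre is divisible by 3. So $\beta$ takes at most two values on the six vertices, which proves the claim.

\subsection{The canonical system of $\tilde S$}

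\step{3}{We have $q(\tilde S)=1$ and $E_3\equiv K_S$, and each $H^0(K_S\pm\tau)$ is spanned by a section $s_\pm$ that does not vanish at $O_2$.}
Put $V^j:=H^j(K_S+\tau)\oplus H^j(K_S-\tau)\subset H^j(K_{\tilde S})$. Then $V^2=0$ and $\dim V^0-\dim V^1=2$. Subtracting the Lefschetz formula on $S$ from the one on $\tilde S$ gives
$${\rm tr}(\sigma|V^0)-{\rm tr}(\sigma|V^1)=-3\omega-(2-\omega)=2\omega^2.$$
So, as a representation of $\langle\sigma\rangle$, the space $V^0$ is the sum of $V^1$ and two copies of the character $\omega^2$.

Let $\Delta$ be the divisor of an eigenvector in $H^0(K_S\pm\tau)$ with eigenvalue $\omega^{2+j}$. Its multiplicities at the $O_i$ are congruent to $j$ modulo 3. If $j=0$ or $j=2$, this shows that $\Delta\neq E_3$. As $K_S\Delta=K_SE_3$, the curve $E_3$ is then not a component of $\Delta$, and
$${\rm mult}_{O_1}\Delta+4\,{\rm mult}_{O_2}\Delta+{\rm mult}_{O_3}\Delta\leq\Delta E_3=9.$$
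This excludes $j=2$, and for $j=0$ it gives $O_2\notin\Delta$. Hence the eigenvalue $\omega$ does not occur in $V^0$, and $\omega^2$ occurs at most once in each of its two summands. It follows that $\sigma$ acts trivially on $V^1$.

If $V^1\neq0$, Serre duality and Hodge symmetry give a nonzero $\sigma$-invariant holomorphic 1-form $\xi$ on $\tilde S$. It restricts to zero on each component of $\tilde E_3$, because $E/\langle\sigma\rangle$ is rational. But $i\xi\wedge\bar\xi$ has positive integral on an ample divisor. So $V^1=0$, which gives $q(\tilde S)=1$ and $p_g(\tilde S)=3$. The space $V^0$ is spanned by two sections $s_\pm$ with $j=0$, and these do not vanish at $O_2$. Finally, $E_3-K_S\in\{0,\pm\tau\}$ and $O_2\in E_3$, so $E_3\equiv K_S$.

\step{4}{There are no base points over $O_1,O_2,O_3$.}
Step 3 deals with $O_2$. Suppose that $s_+$ and $s_-$ both vanish at $O_1$, necessarily to order at least 3. The sections $s_+^3,s_-^3$ span a pencil in $|3K_S|$. They have the same eigenvalue, so all members of the pencil have multiplicities divisible by 3 at the $O_i$. Let $\Delta$ be the member through $O_2$. Its multiplicity is at least 9 at $O_1$ and at least 3 at $O_2$.

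Since $\Delta E_1=27<9\cdot3+3$, the divisor $\Delta$ contains $E_1$, and therefore $O_3$. Since $\Delta E_2=27<9\cdot2+3+3\cdot3$, it also contains $E_2$. The residual divisor $R:=\Delta-E_1-E_2$ has multiplicity at least 4 at $O_1$, and $RE_1=9<4\cdot3$, so it contains $E_1$. From $K_SR=9$ we get $R=E_1$, whose multiplicity at $O_1$ is only 3. This is a contradiction. For $O_3$, exchange $E_1$ and $E_2$.

\step{5}{There are no other base points.}
The base locus of $|K_{\tilde S}|$ is Galois invariant and is contained in the canonical divisor $\tilde E_3$. Suppose that it is not empty. Then it contains the image of a point of $E$, lying over some $r\in\m P^1$. By Step 4, $r$ is not a vertex.

The function $s_+/s_-$ is finite and nonzero at $A$ and $A'$, and its two values differ by a primitive cube root of unity. So $V^0$ has a basis $f,f'$ with
$$f(A)\neq0=f(A'),\qquad f'(A')\neq0=f'(A).$$
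These sections cut on $E$ invariant divisors of degree 9, with multiplicities divisible by 3 at the fixed points. They are thus pullbacks of divisors of degree 3 on $\m P^1$, both containing $r$. Hence at most two vertices map to each of $A,A'$. By Step 2, two vertices $x_1,x_2$ map to $A$ and two vertices $x_3,x_4$ map to $A'$. The divisors of $f$ and $f'$ on $\m P^1$ are
$$x_3+x_4+r\qquad\text{and}\qquad x_1+x_2+r.$$
Let $P(x)$ and $\tilde P(x)$ be the monic polynomials with these roots, omitting a root at $\infty$.

By (c), $K_S$ is numerically the pullback of a $\m Q$-divisor of degree $-6+\frac23\cdot6+\frac34\cdot3=\frac14$ on $\m P(1,2,3)$. So the $\sigma$-invariant divisor $\varpi^*\{e_1=0\}$ differs from $4K_S$ by a multiple of $\tau$, and its pullback to $\tilde S$ is the divisor of a section $\theta\in H^0(4K_{\tilde S})$. This section does not vanish at $A$ or $A'$. Its divisor on $E$ has degree 36 and contains the 36 points over the roots of $h$, so it is their sum. Therefore the rational functions $f^4/\theta$ and $f'^4/\theta$ are regular at $A$ and $A'$, and restrict on $E$ to nonzero constant multiples of $P^4/h$ and $\tilde P^4/h$. We conclude that
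\begin{equation}\label{glue}
\frac{P^4}{h}(x_1)=\frac{P^4}{h}(x_2),\qquad \frac{\tilde P^4}{h}(x_3)=\frac{\tilde P^4}{h}(x_4).
\end{equation}
Note that $h(0)=1$ and $h(\pm1)=h(\pm i)=-64$, and that we are free to rotate the octahedron.

If one of the two pairs is antipodal, we may assume that $\{x_1,x_2\}=\{0,\infty\}$. The first equation in (\ref{glue}) reads $r^4=1$, so $r$ is a vertex, a contradiction.

Otherwise both pairs are edges, and we may assume that $\{x_1,x_2\}=\{0,1\}$. The other edge contains $\infty$ or $-1$. After applying the half-turn $x\mapsto(1-x)/(1+x)$ if necessary, it is $\{\infty,c\}$ with $c\in\{-1,\pm i\}$. Now (\ref{glue}) reads
$$(r-1)^4=\gamma r^4,\qquad (r-c)^4=\gamma,\qquad\text{where }\gamma:=-64/(1-c)^4.$$
If $c=\pm i$, then $\gamma=16$, so $|r-1|=2|r|$ and $|r-c|=2$. The first equation gives $|r|\leq1$, with equality only for $r=-1$, and the second gives $|r|\geq1$. So $r=-1$ is a vertex. If $c=-1$, then $\gamma=-4$ and the equations factor as
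$$(r^2+1)(5r^2-4r+1)=0,\qquad (r^2+1)(r^2+4r+5)=0.$$
The second factors have roots $(2\pm i)/5$ and $-2\pm i$, so $r=\pm i$ is again a vertex.

Every case is contradictory, so $|K_{\tilde S}|$ has no base points, and $\deg(\phi_{\tilde S})=27$ by (\ref{inv}). This completes the proof of Theorem \ref{main}.\qed

\end{document}
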